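\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rv}[1]{\mathsf{#1}}
\newcommand{\defn}[1]{\textbf{#1}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\Cantor}{\{0,1\}^\infty}
\newcommand{\Meas}{\mathcal{M}_1([0,1])}
\newcommand{\Cond}[2]{\Pr[#1 \mid #2 = \cdot\,]}

\title{A Short Proof of the Noncomputability of Conditional Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Being able to sample from a probabilistic model does not imply being able to condition it. Ackerman, Freer, and Roy proved this by exhibiting computable random variables in the unit interval whose conditional distribution is continuous on a set of measure one, yet computable on no such set. We give a short proof of their theorem. One variable is a uniform random real, and the other is obtained by reading its binary digits along an enumeration of the halting set. Given the second variable, a digit of the first remains random exactly when its index lies outside the halting set, so an algorithm for the conditional distribution would enumerate the nonhalting programs. The argument needs no densities, no use of Bayes' rule, and no measure estimates. We also recover the refinements concerning oracles, $L^1$-computability, and everywhere continuous versions.
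\end{abstract}

\maketitle

\section{Introduction}

A probabilistic model is often specified by a program that samples from it, and inference consists in conditioning the model on an observation. Ackerman, Freer, and Roy \cite{AFR11,AFR19} showed that this step cannot be automated: the conditional distribution of one computable random variable given another can be continuous and still fail to be computable.

We show that this already happens when one observes some of the tosses of a fair coin. Let $a_1,a_2,\dotsc$ list the halting set. Toss a coin infinitely often, and report tosses number $a_1,a_2,\dotsc$, in that order. Given the report, toss $n$ is known if program $n$ halts, and is still fair otherwise. That both outcomes of a toss have positive probability can be confirmed by a finite computation with the conditional distribution. That a program never halts cannot, in general, be confirmed by any finite computation.

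We first explain the role of continuity in the theorem, then discuss earlier work, and finally summarize the results.

\subsection{Conditioning and Continuity}

A function that is computable on a set is continuous there, so a sufficiently discontinuous conditional distribution is noncomputable for a purely topological reason. The central result of \cite[Thm.~7.6]{AFR19} says that there is a second obstruction, which remains when the conditional distribution is continuous on a set of measure one. Conditional distributions are determined only up to null sets, so a proof must defeat every algorithm that is correct almost everywhere. Noncomputability at a single point of measure zero is not enough.

\subsection{Related Work}

\subsubsection{Halting Times as Scales of Oscillation}
The proof in \cite{AFR19} picks a random machine and gives the observation a density that oscillates at a scale set by the halting time of that machine. One checks that the observation can be sampled although its density is not computable, and applies Bayes' rule. The halting set is then recovered from the base-5 digits of the normalizing constant, by an induction with a measure estimate at each step. A simplified variant is used in \cite{AFR17} to find the Weihrauch degree of the disintegration operator, and Takahashi \cite[Thm.~2.4]{Tak} gives a related construction.

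The simplest earlier proof that we know is due to Bauwens \cite[Thm.~7]{Bau}, who works on $\Nats\times\Cantor$. He assigns to each machine two oscillating densities that are out of phase, cancels the normalizing constant against a fixed nonhalting machine, and concludes with the theorem of de~Leeuw, Moore, Shannon, and Shapiro \cite{dLMSS}. The use of the halting set in our proof comes from \cite{AFR11}, but none of these steps is needed. Our sampler only copies bits, and the conditional distribution is read off from independence.

\subsubsection{Other Noncomputable Derivatives}
Another example of Bauwens \cite{Bau} (see also \cite[Ex.~3]{BST}) is built from a noncomputable left-c.e.\ real. Its conditional distribution lacks the continuity required here. Hoyrup, Rojas, and Weihrauch \cite{HRW} determine how noncomputable Radon--Nikodym derivatives are as elements of $L^1$.

\subsubsection{One-Way Functions on the Reals}
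The map that we condition on is not new. Barmpalias and Zhang \cite[\S3.2]{BZ24} select bits of a sequence according to an enumeration of the halting set, and thereby obtain a computable map that no randomized algorithm inverts. See also their later work on such \emph{shuffles} \cite{BZ25}. Our contribution is to observe that the conditional distribution of the input given the output proves the theorem of \cite{AFR19}, and that its noncomputability has a proof of a few lines. We do not use their theorem on inversion.

\subsection{Summary of Results}

Section~\ref{sec:prelim} fixes the definitions, which are those of \cite{AFR19}. Section~\ref{sec:main} proves the main result, Theorem~\ref{thm:main}, which is \cite[Thm.~7.6]{AFR19}. In our example both variables are moreover uniformly distributed and computable on every input.

The last two sections treat refinements and are not needed for the main result. In Section~\ref{sec:weak} we show that the halting set is exactly the oracle required, even on a set of arbitrarily small positive measure, and that a single conditional probability can fail to be $L^1$-computable. In Section~\ref{sec:cont} we obtain an everywhere continuous version by writing the observation in base $3$. We close with an example, nearer to the earlier constructions, that also has a uniform observation and smooth conditional probabilities.

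\section{Computable Probability and Conditional Distributions}
\label{sec:prelim}

Let $\Nats=\{1,2,\dotsc\}$, and let $K\subseteq\Nats$ be the halting set. We use only that $K$ is computably enumerable (c.e.)\ and its complement is not. In particular, both are infinite.

\subsection{Computable Functions}

We work with three computable Polish spaces: $\Cantor$, $[0,1]$, and the space $\Meas$ of Borel probability measures on $[0,1]$. The last carries the Prokhorov metric
\[
\delta_P(\mu,\nu)=\inf\{\varepsilon>0 : \mu(A)\le\nu(A^\varepsilon)+\varepsilon \text{ for all Borel } A\},
\]
where $A^\varepsilon$ is the open $\varepsilon$-neighborhood of $A$. This metric induces the weak topology. The \defn{ideal points} of the three spaces are, respectively, the eventually constant sequences, the rationals, and the finitely supported measures with rational atoms and masses. An \defn{ideal ball} is an open ball with ideal center and positive rational radius.

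Sets $U_1,U_2,\dotsc$ are \defn{uniformly c.e.\ open} if a program, given $n$, lists ideal balls (possibly none) whose union is $U_n$. This property is preserved by effective finite unions and intersections.

\begin{definition}[Computable on a set]\label{def:comp}
A function $f\colon S\to T$ is \defn{computable on $R\subseteq S$} if, whenever $O_n\subseteq T$ are uniformly c.e.\ open, there are uniformly c.e.\ open $U_n\subseteq S$ with $U_n\cap R=f^{-1}[O_n]\cap R$. For a probability measure $\mu$ on $S$, we call $f$ \defn{$\mu$-almost computable} if it is computable on a set of $\mu$-measure one, and \defn{$\mu$-almost continuous} if its restriction to some such set is continuous.
\end{definition}

By taking unions, it is equivalent to impose the condition only when $O_n$ is the $n$th ideal ball, as is done in \cite{AFR19}. As usual, we verify computability by describing a program that approximates $f(x)$ from approximations to $x\in R$; see \cite{HR}. These notions relativize to an oracle.

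The following fact is standard \cite[Prop.~4.2.1]{HR}. We include a proof for completeness.

\begin{lemma}\label{lem:open}
The sets $\{\mu\in\Meas:\mu((c,d))>r\}$ are uniformly c.e.\ open, for rationals $c<d$ and $r\ge0$.
\end{lemma}

\begin{proof}
List the ideal balls whose center $\nu$ and radius $\varepsilon$ satisfy the decidable condition $\nu((c+\varepsilon,d-\varepsilon))>r+\varepsilon$. Every $\mu$ in such a ball has $\mu((c,d))>r$. Conversely, if $\mu((c,d))>r$, then $\mu((c+2\varepsilon,d-2\varepsilon))>r+2\varepsilon$ for some rational $\varepsilon>0$, and every ideal $\nu$ with $\delta_P(\mu,\nu)<\varepsilon$ satisfies the condition.
\end{proof}

\subsection{Random Variables and Conditioning}

A \defn{random variable} is a measurable function on $\Cantor$, which carries the fair-coin measure $\Pr$. We write $\Pr_{\rv W}$ for the distribution of $\rv W$.

\begin{definition}[Conditional distribution map]
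Let $\rv W$ and $\rv Y$ be random variables in $[0,1]$. A measurable $\kappa\colon[0,1]\to\Meas$ is a \defn{version} of the conditional distribution map $\Cond{\rv Y}{\rv W}$ if, for all Borel sets $A$ and $D$,
\begin{equation}\label{eq:cond}
\Pr\{\rv W\in A,\ \rv Y\in D\}=\int_A\kappa(x)(D)\,\Pr_{\rv W}(\mathrm{d}x).
\end{equation}
\end{definition}

Any two versions agree off a $\Pr_{\rv W}$-null set. Hence if one version is computable on a measurable set, then every version is computable on a set of the same measure, and likewise for continuity. It therefore suffices to study one version.

\section{A Noncomputable Almost-Continuous Conditional Distribution}
\label{sec:main}

Let $a_1,a_2,\dotsc$ be a computable enumeration of $K$ without repetition, and let $\rv B_1,\rv B_2,\dotsc$ be the coordinates of $\Cantor$, which are independent fair bits. Define
\[
\rv Y:=\sum_{n\ge1}\rv B_n\,2^{-n}
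\qquad\text{and}\qquad
\rv W:=\sum_{t\ge1}\rv B_{a_t}\,2^{-t}.
\]
Both are uniformly distributed on $[0,1]$. Both are computable on all of $\Cantor$, since the first $k$ terms give each sum to within $2^{-k}$.

To condition on $\rv W=x$, we put the digits of $x$ back in their places and leave the other bits alone. Write $x_t$ for the $t$th binary digit of $x\in[0,1]$, fixing one expansion when $x$ is dyadic, and set
\begin{equation}\label{eq:Yx}
\rv B^x_n:=\begin{cases} x_t, & n=a_t;\\ \rv B_n, & n\notin K,\end{cases}
\qquad\qquad
\rv Y^x:=\sum_{n\ge1}\rv B^x_n\,2^{-n}.
\end{equation}
Let $\kappa(x)$ be the distribution of $\rv Y^x$.

\begin{lemma}\label{lem:version}
The map $\kappa$ is continuous at every nondyadic point, and is a version of $\Cond{\rv Y}{\rv W}$.
\end{lemma}

\begin{proof}
Fix a nondyadic $x$ and $m\in\Nats$. Only finitely many $t$ have $a_t\le m$, and every $x'$ close enough to $x$ has $x'_t=x_t$ for all these $t$. Then $|\rv Y^x-\rv Y^{x'}|\le2^{-m}$ everywhere, so $\delta_P(\kappa(x),\kappa(x'))\le2^{-m}$. Thus $\kappa$ is continuous at $x$. Having only countably many discontinuities, $\kappa$ is measurable.

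Almost surely $\rv W$ is nondyadic, in which case its digits are the bits $\rv B_{a_t}$, and so $\rv Y=\rv Y^{\rv W}$. Now $\rv Y^x$ is a measurable function of $x$ and of the family $(\rv B_n)_{n\notin K}$, and this family is independent of $\rv W$. Fubini's theorem therefore gives \eqref{eq:cond}.
\end{proof}

\begin{lemma}\label{lem:test}
There are uniformly c.e.\ open sets $O_n\subseteq\Meas$ such that, for all $x$ and $n$,
\[
\kappa(x)\in O_n\iff n\notin K.
\]
\end{lemma}

\begin{proof}
For $b\in\{0,1\}$, let $D_{n,b}$ be the union of the intervals $(j2^{-n},(j+1)2^{-n})$ with $0\le j<2^n$ and $j\equiv b\pmod 2$. A nondyadic real lies in $D_{n,b}$ exactly when its $n$th digit is $b$. By Lemma~\ref{lem:open}, the sets
\[
O_n:=\{\mu:\mu(D_{n,0})>0\text{ and }\mu(D_{n,1})>0\}
\]
are uniformly c.e.\ open. Infinitely many of the $\rv B^x_n$ are independent fair bits, so $\rv Y^x$ is almost surely nondyadic, and $\kappa(x)(D_{n,b})=\Pr\{\rv B^x_n=b\}$. If $n\notin K$, this probability is $\frac12$ for both values of $b$. If $n\in K$, it is $0$ for one of them.
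\end{proof}

The main result now follows.

\begin{theorem}[Ackerman--Freer--Roy]\label{thm:main}
There exist $\Pr$-almost computable random variables $\rv W$ and $\rv Y$ in $[0,1]$ for which $\Cond{\rv Y}{\rv W}$ is $\Pr_{\rv W}$-almost continuous and is not $\Pr_{\rv W}$-almost computable.
\end{theorem}

\begin{proof}
Take $\rv W$ and $\rv Y$ as above. Lemma~\ref{lem:version} gives almost continuity. Suppose that $\kappa$ is computable on a set $R$ of measure one, and choose uniformly c.e.\ open $U_n\subseteq[0,1]$ with $U_n\cap R=\kappa^{-1}[O_n]\cap R$. By Lemma~\ref{lem:test}, the set $U_n$ contains $R$ if $n\notin K$, and is disjoint from $R$ if $n\in K$. Since $R$ is dense and $U_n$ is open,
\[
n\notin K\iff U_n\ne\emptyset.
\]
So we can enumerate the complement of $K$, by printing $n$ as soon as a ball is listed for $U_n$. This is a contradiction.
\end{proof}

\section{Oracles and Weaker Notions of Computability}
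\label{sec:weak}

One might hope to do better with an oracle, or by allowing failure on a set of positive measure. Say that a random variable $\rv M$ \defn{encodes $K$} if there are uniformly c.e.\ open sets $O_n$ such that, almost surely, $\{n:\rv M\in O_n\}$ is the complement of $K$. By Lemma~\ref{lem:test}, the conditional distribution $\kappa(\rv W)$ encodes $K$. The next lemma is the majority-vote argument associated with the theorem of de~Leeuw, Moore, Shannon, and Shapiro \cite{dLMSS}, which plays the same role in \cite{Bau,BST}.

\begin{lemma}\label{lem:vote}
Let $\rv X$ be a $\Pr$-almost computable random variable in $[0,1]$, and let $f$ be a measurable map such that $f(\rv X)$ encodes $K$. If $f$ is computable relative to an oracle $A$ on a set of positive $\Pr_{\rv X}$-measure, then $A$ computes $K$.
\end{lemma}

\begin{proof}
Pull the sets $O_n$ back through $f$ and then through $\rv X$, using Definition~\ref{def:comp}. This gives an event $E$ with $\Pr(E)>0$ and uniformly $A$-c.e.\ open sets $V_n\subseteq\Cantor$ such that $V_n\supseteq E$ for $n\notin K$ and $V_n\cap E=\emptyset$ for $n\in K$. By the Lebesgue density theorem, some cylinder $C$ has $\Pr(E\mid C)>\frac12$. Then $n\notin K$ if and only if $\Pr(V_n\mid C)>\frac12$. When this inequality holds, it is witnessed by finitely many of the cylinders listed for $V_n$. Hence the complement of $K$ is $A$-c.e., and as $K$ is c.e., $A$ computes $K$.
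\end{proof}

The corresponding lower bound in \cite[Cor.~7.7]{AFR19} is stated for sets of measure greater than $\frac56$.

\begin{corollary}\label{cor:oracle}
For an oracle $A$, the following are equivalent:
\begin{enumerate}
\item $A$ computes $K$;
\item $\Cond{\rv Y}{\rv W}$ is $A$-computable on a set of measure one;
\item $\Cond{\rv Y}{\rv W}$ is $A$-computable on a set of positive measure.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (1). Given a nondyadic $x$ and $m\in\Nats$, use $K$ to find all $t$ with $a_t\le m$, and compute the digits $x_t$ for these $t$. This yields the distribution of $\sum_{n\le m}\rv B^x_n2^{-n}$, an ideal point within $2^{-m}$ of $\kappa(x)$. So (2) holds. Clearly (2) implies (3), and (3) implies (1) by Lemma~\ref{lem:vote}.
\end{proof}

By asking about a randomly chosen bit, we can put all of $K$ into the conditional probability of one event (cf.\ \cite[Props.~7.5 and~7.8]{AFR19}). From now on, we obtain additional independent random variables by splitting the input sequence into disjoint subsequences. Let $\rv N$ be $\Pr$-almost computable and independent of the bits $\rv B_n$, with $\Pr\{\rv N=n\}=3\cdot4^{-n}$. Then $\rv C:=\rv B_{\rv N}$ is $\Pr$-almost computable. A function on $[0,1]$ is \defn{$L^1$-computable} if a program, given $k$, outputs a piecewise linear function with rational vertices within $2^{-k}$ of it in the $L^1$ norm.

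\begin{proposition}
The map $\Cond{\rv C=1}{\rv W}$ is not computable on any set of positive measure, and is not $L^1$-computable.
\end{proposition}

\begin{proof}
As in Lemma~\ref{lem:version}, a version is given by
\[
f(x):=\Pr\{\rv B^x_{\rv N}=1\}=\frac32\sum_{n\ge1}d_n\,4^{-n},
\]
where $d_n=2x_t$ if $n=a_t$, and $d_n=1$ if $n\notin K$. The fractional part of $\frac23\,4^{n-1}f(x)$ lies in $[\frac{d_n}4,\frac{d_n}4+\frac16]$, so it belongs to $(\frac16,\frac12)$ exactly when $n\notin K$. Thus $f(\rv W)$ encodes $K$, and Lemma~\ref{lem:vote} gives the first claim.

Since the digits $x_t$ are independent under Lebesgue measure,
\[
\int_0^1\bigl(f(x)-\tfrac12\bigr)^2\,\mathrm{d}x=\frac94\sum_{n\in K}16^{-n}.
\]
Replacing $f$ by a function $g$ with values in $[0,1]$ changes the integral by at most $\|f-g\|_1$. If $f$ were $L^1$-computable, we could truncate its approximants to $[0,1]$ and so compute $\sum_{n\in K}16^{-n}$. We could then decide whether $m\in K$, by enumerating $K$ until the unlisted part of this sum is seen to be less than $16^{-m}$.
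\end{proof}

\section{Everywhere Continuous Versions}
\label{sec:cont}

In \cite[\S8]{AFR19}, the main theorem is strengthened by making the conditional distribution continuous everywhere. The discontinuities of our $\kappa$ come only from reals with two binary expansions, and a change of base removes them. Define
\[
\rv W':=\sum_{t\ge1}2\,\rv B_{a_t}\,3^{-t},
\]
which is again computable on all of $\Cantor$.

\begin{proposition}\label{prop:ternary}
The map $\Cond{\rv Y}{\rv W'}$ has a version that is continuous on all of $[0,1]$, and no version is computable on a set of positive $\Pr_{\rv W'}$-measure.
\end{proposition}

\begin{proof}
The variable $\rv W'$ takes values in the middle-thirds Cantor set $\Gamma$. Each $x\in\Gamma$ is uniquely of the form $\sum_t2x_t3^{-t}$ with $x_t\in\{0,1\}$, and each $x_t$ is locally constant on $\Gamma$. Use these digits in \eqref{eq:Yx}, and let $\kappa'(x)$ be the distribution of $\rv Y^x$. The proofs of Lemmas~\ref{lem:version} and~\ref{lem:test} show that $\kappa'$ is continuous on $\Gamma$, that it satisfies \eqref{eq:cond} for $\rv W'$, and that $\kappa'(\rv W')$ encodes $K$.

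On each gap $(c,d)$ of $\Gamma$, set $\kappa'((1-s)c+sd):=(1-s)\kappa'(c)+s\kappa'(d)$ for $0<s<1$. For every continuous $g$, the function $x\mapsto\int g\,\mathrm{d}\kappa'(x)$ is the linear interpolation of a continuous function on the closed set $\Gamma$, and so is continuous. Hence $\kappa'$ is continuous on $[0,1]$. Lemma~\ref{lem:vote} completes the proof.
\end{proof}

In the example of \cite[\S8]{AFR19} the observation has full support, so that the continuous version is unique, and the densities involved are smooth. To obtain these features as well, we return to the rescaling used in \cite{AFR19,AFR17} and to the phase shifts of \cite{Bau}. We claim no novelty for these devices, nor for the use of cosines in them.

For $j\in\{0,1,2\}$, let
\[
\varphi_j(u):=\tfrac13\bigl(1+\cos 2\pi(u+j/3)\bigr).
\]
These functions are nonnegative, have period $1$ and mean $\frac13$, and sum to $1$. Among three equally spaced angles, one has cosine at most $-\frac12$, so $\min_j\varphi_j(u)\le\frac16$ for every $u$.

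Let $\rv L$, $\rv U$, and $\rv V$ be independent and $\Pr$-almost computable, with $\Pr\{\rv L=n\}=2^{-n}$ and with $\rv U$ and $\rv V$ uniform on $[0,1]$. Using one more independent uniform variable, draw $\rv J=j$ with probability $\varphi_j(\rv U)$. Define
\[
\rv Z:=2^{-(3\rv L+\rv J)}
\qquad\text{and}\qquad
\rv X:=\begin{cases}(\lfloor t\rv V\rfloor+\rv U)/t, & \rv L=a_t;\\ \rv V, & \rv L\notin K.\end{cases}
\]

\begin{proposition}
The random variables $\rv X$ and $\rv Z$ are $\Pr$-almost computable, and $\rv X$ is uniform on $[0,1]$. The map $\Cond{\rv Z}{\rv X}$ has an everywhere continuous version in which the probability of each value of $\rv Z$ is infinitely differentiable. No version is computable on a set of positive measure.
\end{proposition}

\begin{proof}
Almost surely no ties occur in drawing $\rv J$ and no $t\rv V$ is an integer, so $\rv Z$ and the integers $\lfloor t\rv V\rfloor$ can be computed. To approximate $\rv X$, check whether $\rv L\in\{a_1,\dotsc,a_k\}$. If so, use the formula for $\rv X$. If not, then $|\rv X-\rv V|\le1/k$.

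Given $\rv L=a_t$, the variable $\rv X$ is uniform and $\varphi_j(\rv U)=\varphi_j(t\rv X)$. Given $\rv L=n\notin K$, it is uniform and independent of $\rv U$. Hence $\rv X$ is uniform, and we obtain a version $\rho$ of $\Cond{\rv Z}{\rv X}$ by giving the point $2^{-(3n+j)}$ the mass
\[
p_{n,j}(x):=2^{-n}\cdot\begin{cases}\varphi_j(tx), & n=a_t;\\ \frac13, & n\notin K.\end{cases}
\]
Each $p_{n,j}$ is infinitely differentiable and bounded by $2^{-n}$. By dominated convergence, $\rho$ is continuous in total variation, and so in the weak topology.

Finally, for every $x$, we have $n\notin K$ if and only if $p_{n,j}(x)>2^{-n}/6$ for all three $j$. The mass of $\rho(x)$ at $2^{-m}$ equals its mass on the interval $(2^{-m-1},2^{-m+1})$. Thus $\rho(\rv X)$ encodes $K$ by Lemma~\ref{lem:open}, and Lemma~\ref{lem:vote} applies.
\end{proof}

\end{document}
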